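# A short proof of the classification of weakly non-nilpotent complex structures in dimension eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latorre and Ugarte classified the weakly non-nilpotent complex structures on 8-dimensional nilpotent Lie algebras, and showed that exactly ten real Lie algebras carry them. We prove both theorems from the definitions, by hand. The complex structures are the orbits of a diagonal action on $\mathbb C^3$. One shear and one dilation then reduce all the families to the ten algebras. We also give a short proof of the six-dimensional classification on which the original argument relies.

## 1. Statements and background

A *complex structure* on a real Lie algebra $\mathfrak g$ is an endomorphism $J$ with $J^2=-1$ and
$$[JU,JV]-[U,V]=J\big([JU,V]+[U,JV]\big).\tag{N}$$
Condition (N) says that the differential of a $(1,0)$-form has no $(0,2)$-part. Two pairs $(\mathfrak g,J)$ are *equivalent* if a Lie algebra isomorphism intertwines their complex structures.

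Let $\mathfrak g$ be nilpotent. Put $\mathfrak a_0=0$, and let $\mathfrak a_{k+1}/\mathfrak a_k$ be the largest $J$-invariant subspace of the centre of $\mathfrak g/\mathfrak a_k$ [CFGU]. The structure $J$ is *weakly non-nilpotent* (WnN) if this series stabilizes at an ideal different from $0$ and $\mathfrak g$ [LUV].

We omit wedge signs, and write $\omega^{j\bar k}=\omega^j\overline{\omega^k}$ and $d\varphi(U,V)=-\varphi([U,V])$. A tuple such as $(0,0,12)$ means $de^1=de^2=0$, $de^3=e^{12}$.

**Theorem A** ([LU, Theorem 3.1]). *Every 8-dimensional nilpotent Lie algebra with a WnN complex structure is equivalent to exactly one of the WnN structures*
$$
\begin{aligned}
&d\omega^1=0,\qquad d\omega^2=\omega^{13}+\omega^{1\bar3},\qquad d\omega^3=i\varepsilon\,\omega^{1\bar1}+i\delta(\omega^{1\bar2}-\omega^{2\bar1}),\\
&d\omega^4=a\,\omega^{12}+B\,\omega^{1\bar1}+\nu\,(\omega^{23}+2\delta\varepsilon\,\omega^{1\bar3}+\omega^{2\bar3}).
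\end{aligned}\tag{1}
$$
*Here the $\omega^k$ are a basis of $(1,0)$-forms, $\varepsilon\in\{0,1\}$, $\delta=\pm1$, and $(\nu,a,B)$ is as follows.*

| | $\varepsilon=0$ | $\varepsilon=1$ |
|---|---|---|
| $(\nu,a)=(0,0)$ | $B\in\{0,1\}$ | $B\in\{0,1\}$ |
| $(\nu,a)=(0,1)$ or $(1,0)$ | $B\in\{0,1\}$ | $B\in\mathbb R^{\ge0}$ |
| $\nu=1,\ a>0$ | $a=1$, with $B\in\mathbb R^{\ge0}$ or $\operatorname{Im}B>0$ | $B\in\mathbb C$ |

**Theorem B** ([LU, Theorem 4.1]). *An 8-dimensional nilpotent Lie algebra admits a WnN complex structure if and only if it is isomorphic to one of the following ten algebras, where $\kappa\in\{0,1\}$. They are pairwise non-isomorphic.*
$$
\begin{aligned}
\mathfrak f_1&=(0,0,0,12,23,14-35,0,0),\\
\mathfrak f_2&=(0,0,12,13,23,14+25,0,0),\\
\mathfrak f_3&=(0,0,0,12,13,23,15+26,0),\\
\mathfrak f_4^\kappa&=(0,0,\kappa\cdot12,13,14,23,26,16+24),\\
\mathfrak f_5^\kappa&=(0,0,0,13,23,34,\tfrac\kappa2\cdot12+35,14+25),\\
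\mathfrak f_6&=(0,0,12,13,23,14+25,16+35,26-34),\\
\mathfrak f_7&=(0,0,0,13,23,14+25,2\cdot14+34,15+24+35),\\
\mathfrak f_8&=(0,0,12,13,23,14+25,2\cdot14-26+34,15+16+24+35).
\end{aligned}
$$

### The known proof

The only previous proof I know is that of Latorre and Ugarte [LU]. As they report, the algebras with $b_1=2$ were also classified by Millionshchikov.

The proof in [LU] starts from the six-dimensional classification of Ugarte and Villacampa [U, UV]. For Theorem A, it solves the Jacobi identity for twelve unknown coefficients and normalizes the solutions case by case. It then determines the entries of a general $4\times4$ equivalence, and proves uniqueness by a second case analysis.

For Theorem B, it uses ten parameter-dependent changes of basis. The algebras are separated by a table of invariants, including $b_1,\dots,b_4$, whose calculation is referred to software, and by the ranks of two symbolic $8\times8$ matrices.

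### What is new

The theorems are those of [LU]. The contribution is a simpler proof.

1. A weight grading reduces the Jacobi identity to the inspection of five differentials.
2. Existence and uniqueness in Theorem A are read off together from one diagonal action.
3. A shear and a dilation remove every continuous parameter from the real problem at once. The ten algebras appear as a single family with four binary parameters, and are separated by hand.
4. No earlier classification is assumed. Section 5 proves the six-dimensional input directly. A reader who accepts that input, as [LU] does, can skip the section.

The reduction to a central extension is as in [LUV, LU], and classifying central extensions by orbits on cohomology is the method of Skjelbred and Sund [SS]. The formulas of Lemma 3 occur in [UV], and the transformation law (5) occurs in [LU]. We prove all of these steps, using only elementary facts about nilpotent Lie algebras. We do not revisit the pseudo-Kähler applications in [LU].

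## 2. The six-dimensional base

A *standard coframe of type $(\varepsilon,\delta)$* on a six-dimensional pair $(\mathfrak h,J)$ is a basis $(\alpha,\beta,\gamma)$ of $(1,0)$-forms satisfying the first three equations of (1).

**Proposition 1** ([U, UV]; proved in Section 5). *Let $\mathfrak h\ne0$ be nilpotent of dimension at most 6, with a complex structure for which $\mathfrak a_1=0$. Then $\dim\mathfrak h=6$ and $(\mathfrak h,J)$ has a standard coframe.*

Write $\gamma=\frac12x+i\delta y$ with $x,y$ real. The three equations become
$$d\alpha=0,\qquad dx=2i\varepsilon\,\alpha\bar\alpha,\qquad d\beta=\alpha x,\qquad dy=\alpha\bar\beta+\bar\alpha\beta.\tag{2}$$
They no longer involve $\delta$. The substitution
$$\alpha=e^1+ie^2,\qquad x=4e^3,\qquad\beta=4(e^4+ie^5),\qquad y=8e^6\tag{3}$$
identifies them with the equations of the nilpotent Lie algebra
$$\mathfrak h_\varepsilon=(0,0,\varepsilon\cdot12,13,23,14+25),$$
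whose centre is the line $\mathbb Re_6$. Put
$$\Theta=\beta x-2i\varepsilon\,\alpha y.$$
This form is closed, because $d(\beta x)=-2i\varepsilon\,\alpha\bar\alpha\beta$ and $d(\alpha y)=-\alpha\bar\alpha\beta$.

**Lemma 2.** *The closed complex 2-forms on $\mathfrak h$ with no $(0,2)$-part have the basis $d\beta,\ d\gamma,\ \Theta,\ \alpha\beta,\ \alpha\bar\alpha$.*

*Proof.* Give $\alpha,\beta$ weight $1$, their conjugates weight $-1$, and $x,y$ weight $0$. Both $d$ and the decomposition into types preserve weight, so we treat each weight separately.

*Weights $\pm2$.* The form $\alpha\beta$ is closed of type $(2,0)$. Its conjugate has type $(0,2)$.

*Weight $1$.* A basis is $d\beta,\Theta,\alpha y,\beta y$. The first two forms are closed and have no $(0,2)$-part. The other two have independent differentials
$$d(\alpha y)=-\alpha\bar\alpha\beta,\qquad d(\beta y)=\alpha xy+\alpha\beta\bar\beta.$$

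*Weight $-1$.* By conjugation, the closed forms are spanned by $d\bar\beta$ and $\bar\Theta$. Their $(0,2)$-parts $\bar\alpha\bar\gamma$ and $(\bar\beta-\delta\varepsilon\bar\alpha)\bar\gamma$ are independent, so this weight contributes nothing.

*Weight $0$.* A basis is $\alpha\bar\alpha,d\gamma,\alpha\bar\beta,\beta\bar\beta,xy$. The first two forms are closed of type $(1,1)$. The other three have independent differentials
$$-\alpha\bar\alpha x,\qquad(\bar\alpha\beta-\alpha\bar\beta)x,\qquad 2i\varepsilon\,\alpha\bar\alpha y-(\alpha\bar\beta+\bar\alpha\beta)x.\qquad\square$$

**Lemma 3.** *All standard coframes of $(\mathfrak h,J)$ have the same type. In terms of one of them, they are exactly*
$$\alpha'=u\alpha,\qquad\beta'=u(\lambda\beta+t\alpha),\qquad\gamma'=\lambda\gamma,$$
*where $|u|=1$, $t\in\mathbb R$, $\lambda\in\mathbb R^*$, and $\lambda=1$ if $\varepsilon=1$. Moreover,*
$$\Theta'=u\lambda^2\,\Theta+u\lambda t\,d\beta,\qquad\alpha'\beta'=u^2\lambda\,\alpha\beta,\qquad\alpha'\bar\alpha'=\alpha\bar\alpha.$$

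*Proof.* Among $(1,0)$-forms $\varphi$, the equation $d\varphi=0$ defines $\langle\alpha\rangle$, and $\alpha\,d\varphi=0$ defines $\langle\alpha,\beta\rangle$. So a standard coframe of type $(\varepsilon',\delta')$ has $\alpha'=u\alpha$ and $\beta'=u(\lambda\beta+t\alpha)$, with $u,\lambda\in\mathbb C^*$ and $t\in\mathbb C$.

The equation $d\beta'=\alpha'x'$ says that $x'\in\lambda x+\mathbb C\alpha$. Since $x'$ is real, this means that $\lambda$ is real and $x'=\lambda x$. Taking $(1,0)$-parts gives $\gamma'=\lambda\gamma$, so $y'=\delta\delta'\lambda y$. The equations for $dx'$ and $dy'$ now read
$$\lambda\varepsilon=|u|^2\varepsilon',\qquad\delta\delta'\lambda\,dy=|u|^2\big(\lambda\,dy+(\bar t-t)\alpha\bar\alpha\big).$$
They hold exactly when $\delta'=\delta$, $|u|=1$, $t\in\mathbb R$, $\varepsilon'=\varepsilon$ and $\lambda\varepsilon=\varepsilon$. The last three formulas follow by substitution. $\square$

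## 3. Proof of Theorem A

Call a basis $(\alpha,\beta,\gamma,\zeta)$ of $(1,0)$-forms *adapted* if it satisfies (2) and
$$d\zeta=\Omega:=\nu\,\Theta+a\,\alpha\beta+B\,\alpha\bar\alpha,\qquad(\nu,a,B)\in\mathbb C^3.\tag{4}$$
Since $2\delta\varepsilon\,\alpha\bar\gamma=\delta\varepsilon\,d\beta-2i\varepsilon\,\alpha y$, these are exactly the equations (1) for
$$(\omega^1,\omega^2,\omega^3,\omega^4)=(\alpha,\beta,\gamma,\zeta+\nu\delta\varepsilon\beta).$$

**An 8-dimensional pair is WnN if and only if it has an adapted basis.** For any parameters, $\Omega$ is closed with no $(0,2)$-part. Hence (2) and (4) define a nilpotent Lie algebra with a complex structure. It is a central extension of $\mathfrak h_\varepsilon$ by the $J$-invariant plane $\mathfrak a$ on which $\alpha,\beta,\gamma$ vanish. Since the centre of $\mathfrak h_\varepsilon$ is a real line, $\mathfrak a_k=\mathfrak a$ for all $k\ge1$. So $J$ is WnN.

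Conversely, let $J$ be WnN and let $\mathfrak a$ be the stable term of its series. Proposition 1 applies to $\mathfrak g/\mathfrak a$. Thus $\dim\mathfrak a=2$, so $\mathfrak a=\mathfrak a_1$ is central. Complete a standard coframe of $\mathfrak g/\mathfrak a$ by a $(1,0)$-form $\zeta$. As $\mathfrak a$ is central, $d\zeta$ descends to a closed form on $\mathfrak g/\mathfrak a$, with no $(0,2)$-part. By Lemma 2, subtracting a combination of $\beta$ and $\gamma$ from $\zeta$ gives (4).

**Equivalence.** In any adapted basis, $(\alpha,\beta,\gamma)$ is a standard coframe of $\mathfrak g/\mathfrak a_1$. Two adapted bases therefore differ by a change as in Lemma 3, together with $\zeta'=c\zeta+\varphi$, where $c\in\mathbb C^*$ and $\varphi\in\langle\alpha,\beta,\gamma\rangle$. A suitable $\varphi$ exists exactly when $\Omega'\equiv c\,\Omega$ modulo $\langle d\beta,d\gamma\rangle$.

By Lemmas 2 and 3, two sets of parameters thus give equivalent structures if and only if they have the same $(\varepsilon,\delta)$ and lie in one orbit of the action
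$$(\nu,a,B)\longmapsto c\,(u\lambda^2\nu,\ u^2\lambda a,\ B).\tag{5}$$
Here $c\in\mathbb C^*$, $|u|=1$, $\lambda\in\mathbb R^*$, and $\lambda=1$ if $\varepsilon=1$.

**The orbits.** The action preserves the vanishing of each coordinate.

* If $\nu=a=0$, there are two orbits, represented by $B=0$ and $B=1$.
* If exactly one of $\nu,a$ is nonzero, making it $1$ determines $c$. The remaining action divides $B$ by $u\lambda^2$ or by $u^2\lambda$. Either factor ranges over $\mathbb C^*$ if $\varepsilon=0$, and over the unit circle if $\varepsilon=1$. The unique representatives are $B\in\{0,1\}$ and $B\ge0$, respectively.
* If $\nu a\ne0$, make $\nu=1$. The remaining action is $(a,B)\mapsto(ua/\lambda,\ B/(u\lambda^2))$. If $\varepsilon=1$, a unique $u$ makes $a>0$, and no freedom is left. If $\varepsilon=0$, we can make $a=1$. The freedom left is then $u=\lambda=\pm1$, which acts by $B\mapsto\pm B$.

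These are the three rows of the table in Theorem A. $\square$

## 4. Proof of Theorem B

### Removing the parameters

By Section 3, the algebras in question are the central extensions of $\mathfrak h_\varepsilon$ given by (4), with $\zeta=e^7+ie^8$. The real isomorphism class is unchanged if we multiply $\Omega$ by a nonzero complex number, add an exact form, or apply an automorphism of $\mathfrak h_\varepsilon$. The following real automorphisms visibly preserve (2):
$$
\begin{aligned}
\text{shear:}\quad&(\alpha,x,\beta,y)\mapsto(\alpha,\ x,\ \beta+s\bar\alpha,\ y),&&s\in\mathbb C,\\
\text{dilation:}\quad&(\alpha,x,\beta,y)\mapsto(z\alpha,\ |z|^2x,\ z|z|^2\beta,\ |z|^4y),&&z\in\mathbb C^*.
\end{aligned}
$$

The shear adds $sa\,\alpha\bar\alpha+s\nu\,d\bar\beta$ to $\Omega$, so we may take $B=0$ when $a\neq0$. We may also take $B=0$ when $\varepsilon=1$, since $\alpha\bar\alpha$ is then exact.

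Now at most one of $a,B$ is nonzero. The dilation multiplies the ratio $\nu:a$ by $\bar z$ and the ratio $\nu:B$ by $z|z|^2$. Each factor ranges over $\mathbb C^*$. Since we may also rescale $\Omega$, the nonzero coefficients can be given any nonzero values.

Hence the algebra depends only on $(\varepsilon,n,p,r)\in\{0,1\}^4$, where in terms of the original parameters
$$n=1\iff\nu\ne0,\qquad p=1\iff a\ne0,\qquad r=1\iff(B\ne0\text{ and }\varepsilon=a=0).$$
There are eight such tuples with $r=0$ and two with $r=1$. Choose $\Omega=-\frac n{16}\Theta+\frac p4\alpha\beta-\frac r2\alpha\bar\alpha$. By (3), the algebra is $\mathfrak h_\varepsilon$ extended by
$$
\begin{aligned}
de^7&=n(e^{34}-\varepsilon e^{26})+p(e^{14}-e^{25}),\\
de^8&=n(e^{35}+\varepsilon e^{16})+p(e^{15}+e^{24})+r\,e^{12}.
\end{aligned}\tag{6}
$$

The next table matches (6) with the notation of Theorem B. It also lists $b_1=\dim\ker(d|_{\mathfrak g^*})$ and the nilpotency step, both immediate from (6).

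| $(\varepsilon,n,p,r)$ | algebra | coframe giving the listed equations | $b_1$ | step |
|---|---|---|---|---|
| $(0,0,0,0)$ | $\mathfrak f_1$ | $e^1,e^3,-e^2,e^4,\dots,e^8$ | 5 | 3 |
| $(1,0,0,0)$ | $\mathfrak f_2$ | $e^1,\dots,e^8$ | 4 | 4 |
| $(0,0,0,1)$ | $\mathfrak f_3$ | $e^1,e^2,e^3,e^8,e^4,\dots,e^7$ | 4 | 3 |
| $(\kappa,0,1,0)$ | $\mathfrak f_4^\kappa$ | $e^1,\dots,e^4,\frac12(e^6+e^7),e^5,\frac12(e^6-e^7),e^8$ | $3-\kappa$ | $3+\kappa$ |
| $(0,1,0,\kappa)$ | $\mathfrak f_5^\kappa$ | $2e^1,2e^2,e^3,2e^4,2e^5,2e^7,2e^8,4e^6$ | 3 | 3 |
| $(1,1,0,0)$ | $\mathfrak f_6$ | $e^1,\dots,e^6,e^8,-e^7$ | 2 | 5 |
| $(0,1,1,0)$ | $\mathfrak f_7$ | $e^1,\dots,e^6,e^6+e^7,e^8$ | 3 | 3 |
| $(1,1,1,0)$ | $\mathfrak f_8$ | $e^1,\dots,e^6,e^6+e^7,e^8$ | 2 | 5 |

This proves the first assertion of Theorem B. The pair $(b_1,\text{step})$ leaves two groups of algebras to separate.

### The algebras $\mathfrak f_4^0,\mathfrak f_5^0,\mathfrak f_5^1,\mathfrak f_7$

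Use (6), with $\varepsilon=0$ and $(n,p)\neq(0,0)$. Then $[\mathfrak g,\mathfrak g]=\langle e_4,\dots,e_8\rangle$. Its centralizer is $\langle e_3,\dots,e_8\rangle$ if $n=0$, and $[\mathfrak g,\mathfrak g]$ if $n=1$. So $n$ is an invariant.

The exact forms in $\Lambda^2(\ker d|_{\mathfrak g^*})$ are $\langle e^{13},e^{23}\rangle$. Up to scale, their only common linear factor is $e^3$. Hence the ideal $\mathfrak m=\ker e^3$ is intrinsic. Setting $e^3=0$ in the structure equations leaves
$$e^{14}+e^{25},\qquad p(e^{14}-e^{25}),\qquad p(e^{15}+e^{24})+re^{12}.$$
Since $pr=0$, we get $\dim[\mathfrak m,\mathfrak m]=1+2p+r$. So $p$ and $r$ are invariants too.

### The algebras $\mathfrak f_6,\mathfrak f_8$

Here $\varepsilon=1$, and we may take $\Omega=\Theta+p\,\alpha\beta$. We ask whether some product of three exact 2-forms is nonzero. (This is the coadjoint rank test of [LU], expressed in forms.)

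For $p=1$ we have
$$\Omega^2\,\bar\Omega=-4i\,\alpha\beta xy\,\bar\alpha\bar\beta\ne0.$$

For $p=0$, give $\alpha,x,\beta,y$ and their conjugates the degrees $1,2,3,4$, respectively. The exact complex 2-forms are spanned by $dx,d\beta,d\bar\beta,dy,\Theta,\bar\Theta$, of degrees $2,3,3,4,5,5$. A product of three of these is a multiple of $\alpha\bar\alpha x\beta\bar\beta y$, which has degree 14 and weight 0. The only candidate for a nonzero product is therefore
$$\Theta\,\bar\Theta\,dy=2i\,(\bar\alpha\beta-\alpha\bar\beta)(\bar\alpha\beta+\alpha\bar\beta)\,xy=0.$$
Thus $\mathfrak f_6\not\cong\mathfrak f_8$, and Theorem B is proved. $\square$

## 5. Proof of Proposition 1

Choose a central vector $Z\neq0$, and put
$$X=JZ,\qquad L=\langle Z,X\rangle,\qquad D=\operatorname{ad}X,\qquad P=\operatorname{im}D,\qquad\mathfrak n=\ker D.$$

**Step 1: $\dim\mathfrak h=6$, and $\mathfrak n=L\oplus P$ is abelian of dimension 4.** By (N) with $U=Z$, the nilpotent derivation $D$ commutes with $J$. It is nonzero because $\mathfrak a_1=0$. Nilpotency of $\mathfrak h$ gives $X\notin[X,\mathfrak h]=P$, so the complex line $L$ meets the complex subspace $P$ trivially. (This observation is [R, Lemma 3.5].)

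Thus $\mathfrak n$ contains $L\oplus(P\cap\mathfrak n)$, and $P\cap\mathfrak n\neq0$ since $D$ is nilpotent. But $\dim_{\mathbb C}\mathfrak n+\dim_{\mathbb C}P\le3$. Hence $\dim\mathfrak h=6$, $P$ is a complex line, $\mathfrak n=L\oplus P$ and $D^2=0$. Finally, $2[DU,DV]=D^2[U,V]=0$, so $P$ is abelian. Therefore $\mathfrak n$ is abelian.

**Step 2: $[\mathfrak h,\mathfrak h]\subset\mathfrak n$.** By nilpotency, the subalgebra $\mathfrak n$ lies in an ideal $\mathfrak n+\mathbb RY$ of codimension one, and $[Y,\mathfrak n]\subset\mathfrak n$. For $V\in\mathfrak n$, (N) gives
$$[JY,JV]\equiv J[JY,V]\pmod{\mathfrak n}.$$
So the image of $[JY,\mathfrak n]$ in $\mathfrak h/\mathfrak n$ is $J$-invariant. It lies in the real line spanned by $Y$, and hence is zero. Thus $\mathfrak n$ is an ideal. The quotient is nilpotent of dimension two, so it is abelian.

**Step 3: $[\mathfrak h,P]\subset\mathbb RZ$.** By nilpotency, the ideal $[\mathfrak h,\mathfrak n]+\mathbb RZ$ is a proper subspace of $\mathfrak n$. It contains the three-dimensional space $P+\mathbb RZ$, and so equals it. Engel's theorem, applied to $(P+\mathbb RZ)/\mathbb RZ$, gives $0\ne Q\in P$ with
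$$[\mathfrak h,Q]\subset\mathbb RZ,\qquad[\mathfrak h,JQ]\subset\mathbb RQ+\mathbb RZ.$$
By (N), $[JU,JQ]\equiv J[U,JQ]\pmod L$. So the image of $[\mathfrak h,JQ]$ in $\mathfrak h/L$ is $J$-invariant and lies in a real line. It is therefore zero, and $[\mathfrak h,JQ]\subset\mathbb RZ$.

**Step 4: normalization.** By Steps 1 and 3, the formula
$$[U,DV]=q(U,V)\,Z$$
defines a real bilinear form $q$ on the plane $\mathfrak h/\mathfrak n$. It is symmetric, because $D[U,V]=0$ by Step 2. It is $J$-invariant, by the $Z$-component of (N) for the pair $(U,DV)$. It is nonzero, because otherwise $P\subset\mathfrak a_1$. So there are $A\in\mathfrak h$ and $\delta=\pm1$ with
$$q(A,A)=q(JA,JA)=4\delta,\qquad q(A,JA)=0.$$

Adding $W\in\mathfrak n$ to $A$ preserves these values and changes $[A,JA]$ by $[A,JW]-[JA,W]$. For $W=Z,\ X,\ JDA$, the changes are $-DA,\ JDA,\ -8\delta Z$. These span $P+\mathbb RZ$, so we can arrange $[A,JA]\in\mathbb RX$. Rescaling $Z$ rescales $X$ and $D$ by the same factor and leaves $q$ unchanged. We may therefore assume $[A,JA]=-\varepsilon X$ with $\varepsilon\in\{0,1\}$.

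In the basis $(e_1,\dots,e_6)=(A,JA,X,DA,JDA,-4\delta Z)$, all brackets vanish except
$$[e_1,e_2]=-\varepsilon e_3,\quad[e_1,e_3]=-e_4,\quad[e_2,e_3]=-e_5,\quad[e_1,e_4]=[e_2,e_5]=-e_6.$$
This is $\mathfrak h_\varepsilon$, with $Je_1=e_2$, $Je_4=e_5$ and $Je_3=\frac\delta4e_6$. The forms $\alpha$, $\beta$ and $\gamma=\frac12x+i\delta y$ defined by (3) are of type $(1,0)$ and satisfy (2). They are a standard coframe. $\square$

## References

[CFGU] L. A. Cordero, M. Fernández, A. Gray, L. Ugarte, *Compact nilmanifolds with nilpotent complex structures: Dolbeault cohomology*, Trans. Amer. Math. Soc. 352 (2000), 5405–5433.

[LU] A. Latorre, L. Ugarte, *Nilmanifolds with non-nilpotent complex structures and their pseudo-Kähler geometry*, Rev. Real Acad. Cienc. Exactas Fís. Nat. Ser. A Mat. 119 (2025), article 47; arXiv:2407.18692.

[LUV] A. Latorre, L. Ugarte, R. Villacampa, *The ascending central series of nilpotent Lie algebras with complex structure*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1708.05059.

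[R] S. Rollenske, *Geometry of nilmanifolds with left-invariant complex structure and deformations in the large*, Proc. London Math. Soc. 99 (2009); arXiv:0901.3120.

[SS] T. Skjelbred, T. Sund, *Sur la classification des algèbres de Lie nilpotentes*, C. R. Acad. Sci. Paris Sér. A 286 (1978), 241–242.

[U] L. Ugarte, *Hermitian structures on six-dimensional nilmanifolds*, Transform. Groups 12 (2007); arXiv:math/0411254.

[UV] L. Ugarte, R. Villacampa, *Non-nilpotent complex geometry of nilmanifolds and heterotic supersymmetry*, Asian J. Math. 18 (2014), 229–246; arXiv:0912.5110.
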